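\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{\mathcal{F}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\En{\mathcal{E}}
\newcommand\G{\mathcal{G}}
\newcommand\Res{\mathcal{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{On the size of a stopped Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubins asked how large the expected range of the Brownian spider can be at a stopping time of given mean. We study this question for an arbitrary Markov process and an arbitrary monotone subadditive measure of the size of its path, such as the range or the diameter. We prove that remembering the past is worth at most a factor of $e$. Every integrable stopping time can be replaced, at an arbitrarily small cost in expected time, by stopping at a rate which depends only on the current position, and this one rule retains at least $1/e$ of the expected value of every size functional. The constant $e$ is best possible. For the range of Brownian motion on a metric graph the loss is at most $2$. This leads to a variational formula, in terms of effective resistances, which determines Dubins' constant of a general metric graph within a factor of $2$.
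\end{abstract}

\maketitle

\section{Introduction.}

The Brownian spider, or Walsh's Brownian motion (\cite{Walsh,BPY}), lives on $n$ half-lines joined at a common origin. It moves as a Brownian motion along each ray and picks the ray of each excursion uniformly at random. Let $d_t$ be the total length of the set it has visited by time $t$. Dubins asked how much ground can be covered in a given expected time, that is, for the best constant in
\begin{equation}\label{dubins}
\E d_\tau\leq c_n\sqrt{\E\tau},
\end{equation}
where $\tau$ is an integrable stopping time. Dubins and Schwarz \cite{DS} proved that $c_1=\sqrt2$, and Dubins, Gilat and Meilijson \cite{DGM} that $c_2=\sqrt3$. Ernst \cite{E} recovered these values by dynamic programming. Bednarz, Ernst and Os{\k e}kowski \cite{BEO} found the best constant, for every $n$, when $d_t$ is replaced by the diameter of the visited set. More recently, Peskir \cite{P} has presented a solution of \eqref{dubins} for $n\geq3$.

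The difficulty in these problems is memory. On the spider the relevant past is described by $n$ numbers, and for the diameter it can be reduced to two. On a general graph one has to remember the whole visited set, and even for a chain with $N$ states the dynamic programming equation can have $N2^{N-1}$ unknowns. The purpose of this paper is to show that the memory can always be discarded at a universal price, and to find that price.

We need a few definitions. Let $X$ be a Borel right process with infinite lifetime and initial law $\nu$. (We use only the right-continuity of paths, the strong Markov property and the measurability of the transition kernels.) Stopping times may use independent randomization. The \emph{occupation measure} and the \emph{terminal law} of a stopping time $\tau$ are
$$ g_\tau(B)=\E\int_0^\tau 1_B(X_t)\,dt,\qquad \mu_\tau(B)=\PP(X_\tau\in B).$$
For a bounded Borel function $\kappa\geq0$ on the state space, put
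\begin{equation}\label{rule}
A_t=\int_0^t\kappa(X_s)\,ds,\qquad \sigma_\kappa=\inf\{t\geq0:A_t>\eta\},
\end{equation}
where $\eta$ is an independent standard exponential variable. Thus $\sigma_\kappa$ stops at rate $\kappa(x)$ when the process is at $x$, whatever has happened before. We call it a \emph{memoryless rule}.

Next, let $\Phi_t\in[0,\infty]$ be a jointly (universally) measurable function of the time $t$ and of the path, and let $\Phi[s,t]$ be $\Phi_{t-s}$ evaluated on the shifted path $X_{s+\cdot}$. We call $\Phi$ a \emph{size functional} if
\begin{equation}\label{size}
\max\big\{\Phi[r,s],\Phi[s,t]\big\}\leq\Phi[r,t]\leq\Phi[r,s]+\Phi[s,t],\qquad r\leq s\leq t.
\end{equation}
The measure of the visited set $\{X_u:s\leq u\leq t\}$ is a size functional, and so is its diameter in any metric. Other examples are the indicator that a given set has been visited, the maximal drawdown, the maximal local time, and any nonnegative concave nondecreasing function of a size functional. Our main result is the following.

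\begin{theorem}\label{main}
{\rm (i)} Let $\sigma$ be an integrable memoryless rule and let $\tau$ be a stopping time with $g_\tau\leq g_\sigma$. Then for every size functional $\Phi$,
\begin{equation}\label{main1}
\E\Phi_\tau\leq e\,\E\Phi_\sigma.
\end{equation}

{\rm (ii)} Let $\tau$ be an integrable stopping time, $\eps>0$, and $\xi$ an independent standard exponential variable. There is a memoryless rule $\sigma$ with the same occupation measure and terminal law as $\tau+\eps\xi$. In particular, $\E\sigma=\E\tau+\eps$ and \eqref{main1} holds. Moreover, for every $t>0$ and every size functional $\Phi$,
\begin{equation}\label{main2}
\sup_{\tau:\,\E\tau\leq t}\E\Phi_\tau\leq e\sup_{\kappa:\,\E\sigma_\kappa\leq t}\E\Phi_{\sigma_\kappa}.
\end{equation}

{\rm (iii)} The constant $e$ cannot be lowered in \eqref{main1} or in \eqref{main2}.
\end{theorem}

The rule in (ii) is explicit and does not depend on $\Phi$: its rate is the density of the terminal law with respect to the occupation measure. No symmetry or homogeneity of $X$ is assumed. In this generality the rate has to depend on the position. For instance, let $X$ stay forever in one of two states, and let $\Phi$ be the time spent in a state of initial probability $\delta$. In expected time $t$, a rule independent of $X$ earns $\delta t$, whereas the best rule earns $t$.

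For Dubins' original functional we can say more. By a \emph{metric graph} $\Gamma$ we mean a connected, locally finite graph whose edges are intervals or half-lines, with lengths bounded away from zero. Brownian motion on $\Gamma$ behaves like the spider near each vertex. We start it at a point $o$ and write $d_t$ for the length of the visited set. Let $\G$ be the class of positive integrable functions $g\in H^1(\Gamma)$ such that
\begin{equation}\label{classG}
-\tfrac12\Delta g+\kappa g=\delta_o\qquad\mbox{for some bounded Borel }\kappa\geq0.
\end{equation}
This means that $\frac12\int g'v'+\int\kappa gv=v(o)$ for all $v\in H^1(\Gamma)$. Let $\Res_g(x)$ be the effective resistance between $o$ and $x$ when the length element $dy$ has resistance $g(y)^{-2}dy$:
$$\Res_g(x)^{-1}=\inf\Big\{\int_\Gamma g^2(\psi')^2:\ \psi\in H^1_{\rm loc}(\Gamma),\ \psi(x)-\psi(o)=1\Big\}.$$
If $\Gamma$ is a tree, then simply $\Res_g(x)=\int_{[o,x]}g^{-2}$. Finally, set
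\begin{equation}\label{Lambda}
\pi_g(x)=\frac{1}{g(x)\big(g(o)^{-1}+2\Res_g(x)\big)},\qquad \Lambda(g)=\int_\Gamma\pi_g(x)\,dx.
\end{equation}

\begin{theorem}\label{graphs}
For every metric graph $\Gamma$, every $o\in\Gamma$ and every $t>0$,
\begin{equation}\label{graphs1}
\sup_{g\in\G,\ \int g\leq t}\Lambda(g)\ \leq\ \sup_{\E\tau\leq t}\E d_\tau\ \leq\ 2\sup_{g\in\G,\ \int g\leq t}\Lambda(g).
\end{equation}
The best constant $c(\Gamma,o)\in(0,\infty]$ in the inequality $\E d_\tau\leq c\sqrt{\E\tau}$ satisfies
\begin{equation}\label{graphs2}
c^*\leq c(\Gamma,o)\leq2c^*,\qquad\mbox{where}\quad c^*=\sup_{g\in\G}\frac{\Lambda(g)}{(\int g)^{1/2}}.
\end{equation}
\end{theorem}

In particular, Dubins' inequality holds on $(\Gamma,o)$ if and only if $c^*<\infty$. The theorem rests on a sharp comparison of hitting probabilities with constant $2$ (Theorem \ref{two}). It does not give the exact value of $c(\Gamma,o)$, and we do not know whether $2$ is the best factor in \eqref{graphs1} or \eqref{graphs2}.

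We shall derive three further consequences. For processes such as Brownian motion in $\R^d$, a memoryless rule maximizes every size functional, up to the factor $e$, among all integrable Skorokhod embeddings of its terminal law (Corollary \ref{embed}). This is a counterpart of the extremal property of the Az\'ema--Yor embedding on the line (\cite{BD,AY}). For sums of independent vectors we obtain the first moment case of Klass's decoupling inequality \cite{K}, with constant $2e$ (Corollary \ref{klass}). For a chain with $N$ states, Dubins' problem is solved within a factor of $e$, or of $2$ in the reversible case, by a linear program with $N^2+N$ variables (Corollary \ref{LP}).

The idea of matching an occupation measure by a memoryless rule is not new. For Markov chains see Dinges \cite{Di} and Pitman \cite{Pi}, and for the resulting embeddings on the line see Cox, Hobson and Ob\l\'oj \cite{CHO} and He, Hu, Ob\l\'oj and Zhou \cite{HHOZ}. Such rules are used for stopping under an expectation constraint in \cite{CKS}, and Sokolov \cite{So} treats rates which depend on time as well as position. Matching occupation measures and terminal laws preserves running costs and terminal rewards, but it changes the law of the path. The new point here is the bound on the loss for path functionals. The closest precedent we know is Klass's inequality, which compares a stopping time of a sum of independent vectors with an independent copy of that time.

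Let us describe the strategy. We make no attempt to find a value function. Instead, we cut the path into blocks of unit length on the clock $A$, using a randomly shifted grid. The expected total size of the blocks begun before $\tau$ depends on $\tau$ only through $g_\tau$, so it can be estimated along the memoryless rule. There a block begun at clock time $v$ has weight $e^{-v}$, while the rule lasts long enough to complete it with probability $e^{-v-1}$. This is the origin of the constant. The factor $2$ comes from a different argument, based on an obstacle problem.

In Section \ref{sec2} we construct the memoryless rule and give the extremal example. Section \ref{sec3} contains the proof of Theorem \ref{main} and its first two corollaries. Section \ref{sec4} deals with reversible processes and finite chains, and Theorem \ref{graphs} is proved in Section \ref{sec5}.

\section{Preparation.}\label{sec2}

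\subsection{Occupation measures}
Let $(P_s)$ and $(U^\alpha)$ be the semigroup and the resolvent of $X$. We write $\lambda(f)=\int f\,d\lambda$, and $\kappa\lambda$ for the measure with density $\kappa$ with respect to $\lambda$.

\begin{lemma}
If $\tau$ is an integrable stopping time and $f$ is bounded and Borel, then for $s,\alpha>0$,
\begin{align}
\label{semi} g_\tau(P_sf)&=g_\tau(f)+\int_0^s\big(\mu_\tau(P_rf)-\nu(P_rf)\big)\,dr,\\
\label{res} g_\tau(f)&=\alpha g_\tau(U^\alpha f)+\nu(U^\alpha f)-\mu_\tau(U^\alpha f).
\end{align}
\end{lemma}
\begin{proof}
By the Markov property, $g_\tau(P_sf)=\E\int_s^{\tau+s}f(X_t)\,dt$. Write this integral as $\int_0^\tau+\int_\tau^{\tau+s}-\int_0^s$ and apply the strong Markov property at $\tau$ to obtain \eqref{semi}. Integrating against $\alpha e^{-\alpha s}ds$ gives \eqref{res}.
\end{proof}

\subsection{The memoryless rule attached to a stopping time}
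Let $\sigma=\sigma_\kappa$. Since $\PP(\sigma>t\mid X)=e^{-A_t}$, for Borel $f\geq0$ we have
\begin{equation}\label{kill}
g_\sigma(f)=\E\int_0^\infty e^{-A_t}f(X_t)\,dt,\qquad \E\big[f(X_\sigma);\sigma<\infty\big]=g_\sigma(\kappa f).
\end{equation}
For bounded $f$, put $V^\alpha f(x)=\E_x\int_0^\infty e^{-\alpha t-A_t}f(X_t)\,dt$. The Markov property and the identity $1-e^{-A_t}=\int_0^t\kappa(X_s)e^{-(A_t-A_s)}ds$ give the Feynman--Kac equation
\begin{equation}\label{FK}
V^\alpha f=U^\alpha(f-\kappa V^\alpha f).
\end{equation}
The next lemma is a continuous-time form of the classical construction mentioned in the introduction.

\begin{lemma}\label{match}
Let $\tau$ be integrable, and suppose that $\mu_\tau=\kappa g_\tau$ for a bounded Borel $\kappa\geq0$. Then $\sigma=\sigma_\kappa$ satisfies $g_\sigma=g_\tau$ and $\mu_\sigma=\mu_\tau$.
\end{lemma}
\begin{proof}
Write $g=g_\tau$ and apply \eqref{res} to $f-\kappa V^\alpha f$. In view of \eqref{FK}, the terms $g(\kappa V^\alpha f)$ and $\mu_\tau(V^\alpha f)$ cancel, and we are left with
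\begin{equation}\label{riesz}
g(f)=\nu(V^\alpha f)+\alpha g(V^\alpha f).
\end{equation}
First take $f=\kappa$. Since $g(\kappa)=1$ and $V^\alpha\kappa(x)=\E_xe^{-\alpha\sigma}\leq1$, we obtain $1\leq\E e^{-\alpha\sigma}+\alpha\E\tau$. Letting $\alpha\downarrow0$ shows that $\sigma<\infty$, and hence $A_\infty=\infty$, almost surely. It follows that $q(x)=\E_xe^{-A_\infty}$ satisfies
$$g(q)\leq\int_0^\infty\E q(X_t)\,dt=\int_0^\infty\E e^{-(A_\infty-A_t)}\,dt=0.$$
As $\alpha\downarrow0$ we have $\alpha V^\alpha1\to q$ boundedly. So for $0\leq f\leq1$ the last term of \eqref{riesz} tends to zero, and $g(f)=g_\sigma(f)$. Finally, $\mu_\sigma=\kappa g_\sigma=\mu_\tau$ by \eqref{kill}.
\end{proof}

\begin{cor}\label{approx}
Let $\tau$ be integrable and let $\tau'=\tau+\eps\xi$ be as in Theorem \ref{main}. There is a memoryless rule $\sigma$ with $g_\sigma=g_{\tau'}\geq g_\tau$ and $\mu_\sigma=\mu_{\tau'}$.
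\end{cor}
\begin{proof}
The strong Markov property gives $\mu_{\tau'}=\eps^{-1}\mu_\tau U^{1/\eps}$ and $g_{\tau'}=g_\tau+\eps\mu_{\tau'}$. Hence $d\mu_{\tau'}/dg_{\tau'}$ has a version bounded by $1/\eps$, and Lemma \ref{match} applies.
\end{proof}

\subsection{An extremal example}\label{example}
Let $X$ start from $0$ and move to the right on $[0,1)$ at unit speed. Each time it reaches $1$, it jumps to an independent uniformly distributed point. Let $\Phi[s,t]$ be the indicator that the path has a jump in $(s,t]$. This is a size functional.

\smallskip

\emph{Step 1.} For $\tau\equiv1$ we have $\Phi_\tau=1$, and both $g_\tau$ and $\mu_\tau$ are Lebesgue measure. By Lemma \ref{match}, the rule $\sigma$ with $\kappa\equiv1$ has the same occupation measure, but $\E\Phi_\sigma=\PP(\sigma\geq1)=1/e$. So equality holds in \eqref{main1}.

\smallskip

\emph{Step 2.} Now let $\sigma=\sigma_\kappa$ be any integrable memoryless rule. Put $K(y)=\int_0^y\kappa$, so that $\E\Phi_\sigma=e^{-K(1)}$, and let $M>0$ be the expected number of jumps before $\sigma$. Decomposing the path at its jumps, we see that $g_\sigma$ has the density
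$$g(y)=e^{-K(y)}\Big(1+M\int_0^ye^{K(x)}\,dx\Big).$$
In particular $M<\infty$. The same decomposition gives $M=g(1)$, since each jump occurs on arrival at $1$. Integrating $(\log g)'=-\kappa+M/g$ and using the Cauchy--Schwarz inequality, we get
$$\log M=-K(1)+M\int_0^1\frac{dy}{g(y)}\geq-K(1)+\frac{M}{\E\sigma}.$$
Therefore $\E\Phi_\sigma\leq Me^{-M/\E\sigma}\leq\E\sigma/e$. Together with Step 1, this shows that equality holds in \eqref{main2} for $t=1$.

\begin{rem}\label{star}
Modify the example so that, on reaching $1$, the process waits in an extra state $*$ for a standard exponential time before it jumps. Let $\tau$ be the end of the first such wait. The rule $\sigma$ with $\kappa=1_{[0,1)}$ has the same occupation measure as $\tau$, and visits $*$ with probability $1/e$. So $e$ is optimal in \eqref{main1} already for the probability of visiting one point. It is also optimal for the diameter: use a metric in which $[0,1)$ is very small and at distance $1$ from $*$.
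\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec3}

Fix a size functional $\Phi$ and a memoryless rule $\sigma=\sigma_\kappa$ which is finite almost surely. Then $A_\infty=\infty$ almost surely, so the stopping times
$$\rho_u=\inf\{t\geq0:A_t>u\},\qquad u\geq0,$$
are finite. We have $A_{\rho_u}=u$ and $\sigma=\rho_\eta$. Define
$$F(u)=\E\Phi_{\rho_u},\qquad\phi(x)=\E_x\Phi_{\rho_1},$$
with the conventions $\Phi_\infty=\sup_t\Phi_t$ and $0\cdot\infty=0$. The increment $\rho_{v+1}-\rho_v$ is the time $\rho_1$ computed on the path shifted by $\rho_v$. Hence the strong Markov property gives
\begin{equation}\label{block}
\E\big[\Phi[\rho_v,\rho_{v+1}]\,\big|\,\F_{\rho_v}\big]=\phi(X_{\rho_v}).
\end{equation}
The first lemma bounds the path functional by a running reward which depends on the position alone.

\begin{lemma}\label{upper}
For every finite stopping time $\tau$,
$$\E\Phi_\tau\leq\int_0^1F(u)\,du+g_\tau(\kappa\phi).$$
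\end{lemma}
\begin{proof}
Fix $u\in(0,1)$. Since $A_\tau<\infty$, there is a first integer $j\geq0$ with $\rho_{u+j}\geq\tau$. Cutting $[0,\rho_{u+j}]$ at $\rho_u,\rho_{u+1},\ldots$ and applying \eqref{size}, we find
$$\Phi_\tau\leq\Phi_{\rho_u}+\sum_{k\geq0}1_{\{\rho_{u+k}<\tau\}}\,\Phi[\rho_{u+k},\rho_{u+k+1}].$$
The event $\{\rho_v<\tau\}$ belongs to $\F_{\rho_v}$. We take expectations, use \eqref{block} and integrate over $u\in(0,1)$. This yields
$$\E\Phi_\tau\leq\int_0^1F(u)\,du+\E\int_0^\infty1_{\{\rho_v<\tau\}}\,\phi(X_{\rho_v})\,dv.$$
As $A$ is continuous, $\rho_v<\tau$ if and only if $v<A_\tau$. By the change of variables $v=A_t$, the last term equals $\E\int_0^\tau\phi(X_t)\,dA_t=g_\tau(\kappa\phi)$.
\end{proof}

The second lemma says that the memoryless rule collects a fixed fraction of this bound.

\begin{lemma}\label{lower}
We have
$$\int_0^1F(u)\,du+g_\sigma(\kappa\phi)\leq e\,\E\Phi_\sigma.$$
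\end{lemma}
\begin{proof}
By \eqref{kill}, the same change of variables and \eqref{block},
$$g_\sigma(\kappa\phi)=\int_0^\infty e^{-v}\,\E\phi(X_{\rho_v})\,dv=\int_0^\infty e^{-v}\,\E\Phi[\rho_v,\rho_{v+1}]\,dv.$$
By \eqref{size}, we have $\Phi[\rho_v,\rho_{v+1}]\leq\Phi_{\rho_{v+1}}$, so
$$g_\sigma(\kappa\phi)\leq\int_0^\infty e^{-v}F(v+1)\,dv=e\int_1^\infty e^{-u}F(u)\,du.$$
Also $\int_0^1F(u)\,du\leq e\int_0^1e^{-u}F(u)\,du$. Since $\eta$ is independent of $X$, we have $\E\Phi_\sigma=\int_0^\infty e^{-u}F(u)\,du$, and the claim follows by adding the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $g_\tau\leq g_\sigma$ and $\sigma$ is integrable, then $\tau$ is integrable and $g_\tau(\kappa\phi)\leq g_\sigma(\kappa\phi)$. So (i) follows from Lemmas \ref{upper} and \ref{lower}.

The first assertion of (ii) is Corollary \ref{approx}. To prove \eqref{main2}, let $\E\tau\leq t$ and $\delta\in(0,1)$. Toss an independent coin, and let $\tilde\tau=\tau$ with probability $1-\delta$ and $\tilde\tau=0$ otherwise. Corollary \ref{approx}, with $\eps=\delta t$, gives a memoryless rule $\sigma$ such that $g_{\tilde\tau}\leq g_\sigma$ and $\E\sigma\leq t$. By (i),
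$$(1-\delta)\,\E\Phi_\tau\leq\E\Phi_{\tilde\tau}\leq e\,\E\Phi_\sigma,$$
and we let $\delta\downarrow0$. Part (iii) was proved in Subsection \ref{example}.
\end{proof}

The next corollary applies, for example, to the spider and to Brownian motion in $\R^d$.

\begin{cor}\label{embed}
Suppose that $X$ has no invariant probability measure, and let $\sigma$ be an integrable memoryless rule. Then \eqref{main1} holds for every integrable $\tau$ such that $X_\tau$ has the same law as $X_\sigma$. In particular, for every Borel function $f$ and every $r\in\R$,
$$\PP\Big(\sup_{t\leq\tau}f(X_t)>r\Big)\leq e\,\PP\Big(\sup_{t\leq\sigma}f(X_t)>r\Big).$$
\end{cor}
\begin{proof}
By \eqref{semi}, the finite signed measure $\lambda=g_\tau-g_\sigma$ satisfies $\lambda P_s=\lambda$ for all $s$. Thus $|\lambda|\leq|\lambda|P_s$, and both sides have the same mass. So $|\lambda|$ is invariant and must vanish. Now apply Theorem \ref{main}(i). For the last assertion, take for $\Phi$ the indicator that $\{f>r\}$ has been visited.
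\end{proof}

\begin{cor}\label{klass}
Let $S_0=0,S_1,S_2,\ldots$ be the partial sums of independent random elements of a separable Banach space, and let $D_n=\max_{j,k\leq n}\|S_j-S_k\|$. If $T$ is a finite stopping time of $(S_n)$, and $T'$ has the law of $T$ and is independent of $(S_n)$, then $\E D_T\leq e\,\E D_{T'}$.
\end{cor}
\begin{proof}
By monotone convergence we may assume that $T$ is bounded, with essential supremum $N$. We may also assume that the summands after the $N$-th vanish and that $\E D_{T'}<\infty$, which implies $\E D_N<\infty$. Take $X_t=(t,S_{\lfloor t\rfloor})$, let $\Phi$ be the diameter of the path of the second coordinate, and put $\tau=T+\eps\xi$. Let $\kappa$ be the hazard rate of $\tau$, viewed as a function of the first coordinate. It is bounded by $1/\eps$, and $\sigma_\kappa$ is independent of $(S_n)$ and has the law of $\tau$. By translation invariance, $\kappa\phi$ depends only on the first coordinate, so $g_\tau(\kappa\phi)=g_{\sigma_\kappa}(\kappa\phi)$. Lemmas \ref{upper} and \ref{lower} give $\E D_T\leq e\,\E D_{\lfloor T'+\eps\xi\rfloor}$. Let $\eps\downarrow0$ and use dominated convergence.
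\end{proof}

Since $D_n$ lies between $\max_{k\leq n}\|S_k\|$ and twice this quantity, we obtain
$$\E\max_{k\leq T}\|S_k\|\leq2e\,\E\max_{k\leq T'}\|S_k\|.$$
The theorem of \cite{K}, which also covers higher moments, gives this with constant $360$.

\section{On the reversible case}\label{sec4}

\subsection{The Dirichlet form}
Until Subsection \ref{finite}, $X$ is one of the following processes, with an arbitrary initial law $\nu$.
\begin{enumerate}[(a)]
\item Brownian motion on a metric graph $\Gamma$. Here $m$ is the length measure, $H=H^1(\Gamma)$ and $\En(u,v)=\frac12\int u'v'\,dm$.
\item An irreducible finite chain with generator $Q$, reversible with respect to $m$. Here $H$ is the space of all functions and $\En(u,v)=-\int u\,Qv\,dm$.
\end{enumerate}
We write $\En(v)=\En(v,v)$ and $\En_\kappa(u,v)=\En(u,v)+\int\kappa uv\,dm$. The space $H$ is a Hilbert space with inner product $\En_1$. We use the following standard facts (see \cite{FOT} and \cite[Chapter 3]{MR}).
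\begin{enumerate}[(H1)]
\item Elements of $H$ are continuous, and $\sup|v|^2\leq C\En_1(v)$. In case (a) this follows from the lower bound on the edge lengths.
\item If $v\in H$, then $v^\pm\in H$ and $\En(v^+,v^-)\leq0$. Hence $\En(v^+)\leq\En(v)$.
\item If $f\in L^2(m)$ is bounded, then $U^\alpha f\in H$ and $\En_\alpha(U^\alpha f,v)=\int fv\,dm$ for all $v\in H$.
\item For each point $a$, the time $T_a=\inf\{t\geq0:X_t=a\}$ is finite with positive probability. The value at $a$ of the continuous density of $g_\tau$ is the expected local time at $a$ up to time $\tau$. In particular, it vanishes if $\tau\leq T_a$.
\end{enumerate}
The existence of the continuous density is part of the next lemma. From now on we identify $g_\tau$ with this density.

\begin{lemma}\label{density}
If $\tau$ is integrable, then $g_\tau$ has a density in $H$, and
\begin{equation}\label{weak}
\En(g_\tau,v)=\nu(v)-\mu_\tau(v),\qquad v\in H.
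\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda$ be a finite signed measure. By (H1), there is $k\in H$ with $\En_1(k,v)=\lambda(v)$ for all $v\in H$. Taking $v=U^1f$ and using (H3), we see that $k$ is the density of $\lambda U^1$. By \eqref{res}, we have $g_\tau=\lambda U^1$ for $\lambda=g_\tau+\nu-\mu_\tau$. The equation $\En_1(g_\tau,v)=\lambda(v)$ is then \eqref{weak}.
\end{proof}

\begin{lemma}\label{green}
Let $\sigma=\sigma_\kappa$ be integrable, let $g=g_\sigma$, and fix a point $a$. Then $\E_a\sigma<\infty$, and the occupation density $G^a$ of $\sigma$ under $\PP_a$ satisfies
\begin{equation}\label{greeneq}
\En_\kappa(G^a,v)=v(a)\quad(v\in H),\qquad \PP(T_a\leq\sigma)=\frac{g(a)}{G^a(a)}>0.
\end{equation}
\end{lemma}
\begin{proof}
Put $\pi=\PP(T_a\leq\sigma)=\E[e^{-A_{T_a}};T_a<\infty]$, which is positive by (H4). The strong Markov property and the lack of memory of $\eta$ give $g=g_{\sigma\wedge T_a}+\pi G^a$ as measures. So $\E_a\sigma<\infty$, and all three measures have continuous densities. Evaluating at $a$ and using (H4), we get $g(a)=\pi G^a(a)$. The first formula in \eqref{greeneq} follows from \eqref{weak} and \eqref{kill}. It implies that $v(a)^2\leq\En_\kappa(G^a)\En_\kappa(v)$ for all $v$, so $G^a(a)=\En_\kappa(G^a)>0$.
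\end{proof}

\subsection{Hitting probabilities}
We now improve \eqref{main1} for visits to a single point. Remark \ref{star} shows that the improvement fails for general Markov processes.

\begin{theorem}\label{two}
In cases {\rm (a)} and {\rm (b)}, let $\sigma$ be an integrable memoryless rule and let $g_\tau\leq g_\sigma$. Then for every point $a$,
\begin{equation}\label{twoeq}
\PP(T_a\leq\tau)\leq2\,\PP(T_a\leq\sigma).
\end{equation}
\end{theorem}
\begin{proof}
Write $\sigma=\sigma_\kappa$, $g=g_\sigma$, $\mu=\mu_\sigma=\kappa g\,m$ and $p=\PP(T_a\leq\tau)$. The proof has three steps.

\smallskip

\emph{Step 1.} Put $w=g-g_{\tau\wedge T_a}\in H$. By assumption, $0\leq w\leq g$. Applying \eqref{weak} to $\sigma$ and to $\tau\wedge T_a$, we obtain
\begin{equation}\label{super}
\En(w,v)+\mu(v)=\E v(X_{\tau\wedge T_a})\geq p\,v(a),\qquad v\in H,\ v\geq0.
\end{equation}

\smallskip

\emph{Step 2.} We replace $w$ by the minimizer, over all nonnegative $u\in H$, of
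$$J(u)=\tfrac12\En(u)+\mu(u)-p\,u(a).$$
This is the obstacle problem of the divisible sandpile (cf. \cite{LP}), with mass $p$ placed at $a$ and capacity $\mu$. To see that a minimizer exists, let $u\geq0$ and $z=(u-w)^+$. We have $u=u\wedge w+z$ and $u\wedge w=w-(u-w)^-$, so (H2) gives $\En(u\wedge w,z)\geq\En(w,z)$. By \eqref{super},
$$J(u)-J(u\wedge w)\geq\tfrac12\En(z)+\En(w,z)+\mu(z)-p\,z(a)\geq0.$$
It therefore suffices to minimize over $\{u\in H:0\leq u\leq w,\ J(u)\leq0\}$. This set is closed and convex and contains $0$. It is also bounded, because $w\in L^2(m)$ and its elements satisfy $\En(u)\leq2p\,w(a)$. Since $J$ is convex and continuous, there is a minimizer $u$ with $0\leq u\leq w$.

We need two properties of $u$. The function $s\mapsto J(su)$ on $(0,\infty)$ has a minimum at $s=1$, so
\begin{equation}\label{energy}
\En(u)+\mu(u)=p\,u(a)\leq p\,g(a).
\end{equation}
Next, let $v\in H$ be of arbitrary sign and let $s>0$. By (H2) and the inequalities $u+sv\leq(u+sv)^+\leq u+sv^+$,
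$$J(u)\leq J\big((u+sv)^+\big)\leq\tfrac12\En(u+sv)+\mu(u)+s\mu(v^+)-p\,u(a)-sp\,v(a).$$
Subtracting $J(u)$, dividing by $s$ and letting $s\downarrow0$, we arrive at
\begin{equation}\label{var}
p\,v(a)\leq\En(u,v)+\mu(v^+),\qquad v\in H.
\end{equation}

\smallskip

\emph{Step 3.} Let $h\in H$, and apply \eqref{var} to $v=2h-g$. We have $2\En(u,h)\leq\En(u)+\En(h)$. By \eqref{weak}, $-\En(u,g)=\mu(u)-\nu(u)\leq\mu(u)$. Finally, $g(2h-g)^+\leq h^2$, so that $\mu(v^+)\leq\int\kappa h^2\,dm$. Combining these bounds with \eqref{energy}, we get
$$p\big(2h(a)-g(a)\big)\leq\En(u)+\mu(u)+\En_\kappa(h)\leq p\,g(a)+\En_\kappa(h).$$
Now choose $h=2\pi G^a$, where $\pi=\PP(T_a\leq\sigma)$. By Lemma \ref{green}, we have $h(a)=2g(a)>0$ and $\En_\kappa(h)=4\pi^2G^a(a)=4\pi g(a)$. The last display becomes $2p\,g(a)\leq4\pi g(a)$, which is \eqref{twoeq}.
\end{proof}

The constant $2$ is attained. Consider the chain on $\{o,a\}$, started at $o$, with both jump rates equal to $1$, and take $\tau=T_a$, $\kappa(o)=1$ and $\kappa(a)=0$. Then $g_\tau=(1,0)$, $g_\sigma=(1,1)$ and $\PP(T_a\leq\sigma)=\frac12$. In Remark \ref{interval} we shall see that $2$ is also optimal in case (a).

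\subsection{Finite chains}\label{finite}
Let $X$ be an irreducible chain on $N$ states with generator $Q$, not necessarily reversible. Give each state $y$ a weight $b(y)\geq0$, and let $\Phi$ be the total weight of the visited states. We regard measures as row vectors. Let $\ell(t)$ be the maximum of
\begin{equation}\label{obj}
\sum_yb(y)\,(\nu+f_yQ)(y)
\end{equation}
over all vectors $g$ and $f_y$ (one for each state $y$) such that
$$\sum_xg(x)\leq t,\qquad\nu+gQ\geq0,\qquad0\leq f_y\leq g,\qquad f_y(y)=0,\qquad\nu+f_yQ\geq0.$$

\begin{cor}\label{LP}
Let $C=2$ if the chain is reversible, and $C=e$ otherwise. For every $t>0$,
$$\ell(t)/C\leq\sup_{\E\tau\leq t}\E\Phi_\tau\leq\ell(t).$$
For any feasible point with $g>0$, the rule with rate $\kappa=(\nu+gQ)/g$ has mean at most $t$ and earns at least $1/C$ times \eqref{obj}.
\end{cor}
\begin{proof}
By \eqref{semi}, $\mu_\tau=\nu+g_\tau Q$ for every integrable $\tau$. So if $\E\tau\leq t$, then $g=g_\tau$ and $f_y=g_{\tau\wedge T_y}$ form a feasible point, at which \eqref{obj} equals $\E\Phi_\tau$. This proves the upper bound.

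Conversely, take a feasible point with $g>0$, and regard $\kappa$ as a diagonal matrix. We have $g(\kappa-Q)=\nu$. The matrix $\kappa-Q$ is invertible, since $\kappa\neq0$ and the chain is irreducible. Hence $g$ is the occupation measure of $\sigma=\sigma_\kappa$. Fix $y$ and let $B=\{f_y>0\}$, so that $y\notin B$. Let $\tau_y$ stop at rate $\kappa_y=(\nu+f_yQ)/f_y$ in $B$, and at once outside $B$. The restriction of $\kappa_y-Q$ to $B$ is invertible, and the same computation gives $g_{\tau_y}=f_y\leq g$. By Theorem \ref{main}(i) or Theorem \ref{two},
$$(\nu+f_yQ)(y)=\PP(X_{\tau_y}=y)\leq C\,\PP(T_y\leq\sigma).$$
Multiplying by $b(y)$ and summing proves the last assertion. Finally, any feasible point is a limit of feasible points with $g>0$: mix it with the point in which $g$ is $t$ times the stationary law and all $f_y$ vanish. This gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{graphs}}\label{sec5}

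Let $X$ be Brownian motion on $\Gamma$, started at $o$. We first identify the objects in \eqref{classG} and \eqref{Lambda}.

\begin{lemma}\label{ident}
The class $\G$ consists exactly of the occupation densities of integrable memoryless rules. If $g=g_\sigma$ for such a rule, then $\PP(T_a\leq\sigma)=\pi_g(a)$ for all $a\in\Gamma$.
\end{lemma}
\begin{proof}
\emph{Step 1.} The occupation density of an integrable memoryless rule belongs to $\G$, by \eqref{kill} and Lemmas \ref{density} and \ref{green}. Conversely, let $g\in\G$, take $\kappa$ from \eqref{classG}, and put $\sigma=\sigma_\kappa$. Let $f\geq0$ be bounded and square integrable, and let $v=V^\alpha f$. Since $0\leq v\leq U^\alpha f$, it follows from \eqref{FK} and (H3) that $v\in H$ and
$$\int fg\,dm=\En_\kappa(v,g)+\alpha\int vg\,dm\geq\En_\kappa(v,g)=V^\alpha f(o).$$
Letting $\alpha\downarrow0$ gives $g_\sigma\leq g$, so $\sigma$ is integrable. Thus $g$ and $g_\sigma$ both solve \eqref{classG}, and by \eqref{greeneq} we have $(g-g_\sigma)(a)=\En_\kappa(g-g_\sigma,G^a)=0$ for every $a$.

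\smallskip

\emph{Step 2.} The hitting probability is computed by the classical ground state substitution. For $a=o$ there is nothing to prove, so let $a\neq o$. By \eqref{greeneq} and the Cauchy--Schwarz inequality,
$$\frac{g(a)^2}{G^a(a)}=\min\big\{\En_\kappa(h):h\in H,\ h(a)=g(a)\big\}.$$
Functions with compact support are dense in $H$, and each of them has the form $h=g\psi$, where $\psi\in H$ has compact support. The identity $((g\psi)')^2=g'(g\psi^2)'+g^2(\psi')^2$ and equation \eqref{classG} give
\begin{equation}\label{ground}
\En_\kappa(g\psi)=g(o)\psi(o)^2+\frac12\int g^2(\psi')^2\,dm.
\end{equation}
So we must minimize the right-hand side subject to $\psi(a)=1$.

The restriction to compact support can be dropped. Indeed, truncating $\psi$ to $[0,1]$ does not increase the right-hand side of \eqref{ground}. If $\psi$ is bounded and this expression is finite, we multiply $\psi$ by a $1$-Lipschitz cutoff equal to $1$ on a large ball. Since $g\in L^2(m)$, the resulting change tends to zero as the ball grows. Minimizing first with $\psi(o)=s$ fixed, we conclude that
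$$\frac{g(a)^2}{G^a(a)}=\min_{s\in\R}\Big\{g(o)s^2+\frac{(1-s)^2}{2\Res_g(a)}\Big\}=\frac1{g(o)^{-1}+2\Res_g(a)}.$$
Dividing by $g(a)$ and using \eqref{greeneq} completes the proof.
\end{proof}

\begin{rem}\label{interval}
The constant in \eqref{twoeq} is optimal for $\Gamma=[0,1]$, $o=0$ and $a=1$. Let $\kappa=(2\delta)^{-1}1_{[0,\delta]}$. The solution of \eqref{classG} is
$$g(x)=\frac{2\sqrt\delta}{\sinh\sqrt\delta}\,\cosh\frac{(\delta-x)^+}{\sqrt\delta}.$$
It is convex, with $g(0)\geq2$ and $g'(0)=-2$. Hence $g(x)\geq2(1-x)$, which is the occupation density of $\tau=T_1$. As $\delta\downarrow0$, we have $g\to2$ uniformly, and so $\PP(T_1\leq\sigma_\kappa)=\pi_g(1)\to\frac12$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{graphs}]
For any stopping time $\tau$, Fubini's theorem gives $\E d_\tau=\int_\Gamma\PP(T_x\leq\tau)\,dx$. By Lemma \ref{ident}, each $g\in\G$ comes from a memoryless rule $\sigma$ with
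$$\E\sigma=\int g,\qquad\E d_\sigma=\Lambda(g).$$
This proves the lower bound in \eqref{graphs1}. It also proves the lower bound in \eqref{graphs2}. The latter remains valid if randomization is not allowed: $\sigma$ is a mixture of the nonrandomized times $\rho_u$, and Dubins' inequality passes to mixtures by Jensen's inequality.

Now let $\E\tau\leq t$ and $\delta\in(0,1)$, and construct $\tilde\tau$ and $\sigma$ as in the proof of \eqref{main2}. Then $g=g_\sigma$ belongs to $\G$, and we have $\int g\leq t$ and $g_{\tilde\tau}\leq g$. Theorem \ref{two} and Lemma \ref{ident} yield
$$(1-\delta)\,\E d_\tau\leq\int_\Gamma\PP(T_x\leq\tilde\tau)\,dx\leq2\int_\Gamma\pi_g(x)\,dx=2\Lambda(g).$$
Taking the supremum over $g$ and letting $\delta\downarrow0$, we obtain the upper bound in \eqref{graphs1}. Its right-hand side is at most $2c^*\sqrt t$, and the choice $t=\E\tau$ gives the upper bound in \eqref{graphs2}.
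\end{proof}

\end{document}
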